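\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newcommand{\TJ}{\textsc{Token Jumping}}
\newcommand{\TS}{\textsc{Token Sliding}}
\newcommand{\DJ}{\textsc{Domination Jumping}}
\newcommand{\CR}{\textsc{Cover Reconfiguration}}
\newcommand{\F}{\mathcal F}
\newcommand{\free}{\operatorname{free}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\oX}{\overline X}

\title{On clique-width and the parameterized complexity\\ of token jumping and token sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\TJ{} and \TS{} ask whether one independent set of size $k$ can be turned into another by relocating one token at a time, to an arbitrary vertex or to a neighbor, respectively. Finding an independent set or a dominating set is easy on graphs of bounded clique-width, and it has been asked whether the reconfiguration problems are fixed-parameter tractable in $k$ on these graphs, or more generally on graphs of bounded twin-width. We answer negatively. Both problems are XL-complete and W[2]-hard on graphs of linear clique-width at most $20$. The same holds for \TS{} on bipartite graphs, and for dominating set reconfiguration under token jumping on split graphs, of bounded linear clique-width.

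For \TJ{} we also determine the exponent. We solve the problem in time $2^{O(k\log k)}n^{k/2+O(1)}$ on every class of bounded clique-width or twin-width. Under the Strong Exponential Time Hypothesis, the constant $1/2$ cannot be lowered, already for linear clique-width $20$.
\end{abstract}

\section{Introduction}

An algorithm that finds a solution to a problem need not tell us how the solutions are connected to each other. \emph{Combinatorial reconfiguration} studies this second question: we are handed two solutions and must decide whether small local changes lead from one to the other through solutions only. A recurring theme is to identify the structural restrictions that help with finding a solution and keep helping with reconfiguring it. We refer to~\cite{survey} for a survey from the parameterized point of view.

\paragraph*{Independent Set Reconfiguration.}
Think of an independent set of size $k$ as $k$ tokens on pairwise non-adjacent vertices. In \TJ{}~\cite{KMM} a step moves one token to any vertex, and in \TS{}~\cite{HD} it moves one token along an edge. The set must be independent after each step. We write \DJ{} for the analogue of \TJ{} for dominating sets. Throughout, the parameter is $k$.

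All three problems can be solved in time $n^{k+O(1)}$ by listing the configurations, and on general graphs they are XL-complete~\cite{BGS}. Sparsity helps. \TJ{} and \DJ{} are fixed-parameter tractable (FPT) on graphs with no $K_{d,d}$ subgraph~\cite{BMP,LMPRS}, and \TS{} is FPT on planar graphs~\cite{galactic}. Bartier, Bousquet, Dallard, Lomer and Mouawad~\cite{girth} studied the effect of forbidding cycles, and proved among other things that \TS{} is W[1]-hard on bipartite graphs.

For dense graphs, the standard sources of tractability are clique-width and twin-width. \textsc{Independent Set} and \textsc{Dominating Set} are polynomial on bounded clique-width~\cite{CMR}, and FPT on bounded twin-width when a contraction sequence is given~\cite{tww1}. The survey of Bousquet, Mouawad, Nishimura and Siebertz~\cite{survey} names these two classes and asks whether the known tractability results extend to reconfiguration. To our knowledge, this has remained open for both classes and all three problems.

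The closest results are the following. On cographs, which have clique-width at most two, \TJ{} and \TS{} are polynomial~\cite{Bonsma,KMM}. They are PSPACE-complete on bounded bandwidth~\cite{Wrochna} and NP-hard on treewidth four~\cite{tw4}, but these reductions use an unbounded number of tokens. Bousquet, Deschamps, Mary, Mouawad and Pierron~\cite{tape} proved that \emph{sliding} dominating sets is XL-complete on bounded pathwidth. That statement has no analogue for our two jumping problems, which are FPT there.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l l l||}
\hline
Problem & Graph class & Result\\
\hline\hline
\TJ & bounded twin-width & $2^{O(k\log k)}n^{k/2+O(1)}$ (Section~\ref{sec:pos})\\
\TJ & lcw $\le 20$ & XL-complete$^*$ (Section~\ref{sec:main})\\
\TS & lcw $\le 20$ & XL-complete$^*$ (Section~\ref{sec:main})\\
\TS & bipartite, lcw $\le 86$ & XL-complete (Section~\ref{sec:bip})\\
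\DJ & split, lcw $\le 83$ & XL-complete$^*$ (Section~\ref{sec:dom})\\
\hline
\end{tabular}
\caption{Our results; lcw stands for linear clique-width. A star means that time $f(k)n^{(1/2-\varepsilon)k+O(1)}$ is also excluded, assuming SETH.}
\label{tab}
\end{table}

\paragraph{Our results.}
We show that none of the three problems is FPT on bounded clique-width, unless $\mathrm{FPT}=\mathrm{W}[2]$; see Table~\ref{tab}. Since bounded clique-width implies bounded twin-width~\cite{tww1}, this answers the question for both classes.

Our starting point is the lock behind the bipartite reduction of~\cite{girth}. There, copies of a vertex set are joined by a complete bipartite graph minus a perfect matching. Tokens on opposite copies must then choose the same vertex, and tokens on twin vertices hold each other in place. That reduction also copies the edges of an arbitrary graph, so its clique-width is unbounded. The lock itself, however, has bounded clique-width, and it stores $\log n$ bits in two tokens. If the missing matching is replaced by the incidence graph of a tree, the locked pair can crawl along the tree. We let such pairs read the input one bit at a time, so that the input never has to appear as an adjacency pattern between tokens. We then use the lock in its original form to make the instances bipartite.

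A lock spends two tokens on each stored value. Our positive result says that this price is unavoidable for \TJ{}. In a suitable vertex order, a token that cannot jump to the left has only polylogarithmically many possible positions, given the position of some other token. Hence at most $k/2$ tokens of a locally leftmost configuration can be chosen freely. We turn this into an algorithm with exponent $k/2+O(1)$, which needs no decomposition of the graph and matches our lower bound.

Several other ingredients have precedents. Bodlaender, Groenland and Swennenhuis~\cite{BGS} simulate a slide by jumps with a similar two-token gadget. Heads that are synchronized by a cyclic numbering and jointly cover an alphabet come from~\cite{tape}, and counting modulo three is also central in~\cite{tw4}. Pushing tokens to the left is used in~\cite{Alaoui} for graphs of small Dilworth number. The proof of Lemma~\ref{lem:skeleton} follows the pattern of Newman's lemma~\cite{Newman}.

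We have not optimized the widths, and our algorithm does not handle slides. This leaves two questions.

\begin{question}
Are \TJ{} and \TS{} FPT on graphs of clique-width three?
\end{question}

\begin{question}
Can \TS{} be solved in time $f(k)n^{k/2+O(1)}$ on bounded clique-width?
\end{question}

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N[X]=\bigcup_{v\in X}N[v]$. We abbreviate $(I\setminus\{v\})\cup\{u\}$ as $I-v+u$.

A graph has \emph{linear clique-width} at most $q$ if it can be built with $q$ labels by three operations: add one labeled vertex, add all edges between two different labels, and rename a label. This parameter bounds clique-width from above. We use the following standard criterion (see~\cite{Gurski}).

\begin{lemma}\label{lem:lcw}
Suppose that $V(G)$ is ordered so that the vertices of every prefix $P$ have at most $q$ different neighborhoods in $V(G)\setminus P$. Then $G$ has linear clique-width at most $q+1$.
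\end{lemma}
\begin{proof}
Keep one label for each of these neighborhoods. Add the next vertex with a spare label and join it to the labels of its earlier neighbors. Vertices that shared a label still have equal neighborhoods outside the new prefix, so renaming restores the invariant.
\end{proof}

A class has \emph{linear neighborhood complexity} if, for some constant $c$, every graph $G$ in the class and every non-empty $A\subseteq V(G)$ satisfy $|\{N(v)\cap A : v\in V(G)\}|\le c|A|$. Classes of bounded twin-width have this property~\cite{kernels,Prz}, and so do classes of bounded merge-width~\cite{BG}.

\begin{theorem}[Welzl~\cite{Welzl}; see \cite{BDSZ,DK} for the linear case]\label{thm:welzl}
Fix a class of linear neighborhood complexity. Given an $n$-vertex graph of the class, one can compute in polynomial time an order of its vertices in which every neighborhood is a union of $O(\log^2 n)$ intervals.
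\end{theorem}

\paragraph{Reconfiguration.}
Two independent sets of size $k$ are \emph{adjacent} if they differ by one step of the rule under discussion. We write $S\leftrightsquigarrow T$ if a sequence of steps leads from $S$ to $T$. An instance $(G,S,T,k)$ asks whether $S\leftrightsquigarrow T$.

An instance is \emph{partitioned} if $V(G)$ is partitioned into $k$ cliques. Every independent set of size $k$ then has one vertex in each clique. So every jump stays inside a clique and is a slide, and the two problems coincide.

\paragraph{Complexity.}
XL is the class of parameterized problems solvable in deterministic space $f(k)\log n$. Hardness refers to parameterized reductions computable in space $g(k)+O(\log n)$. The three problems above belong to XL~\cite{BGS}. It is also proved in~\cite{BGS} that the following variant of \TJ{} is XL-complete: the vertex set is divided into $k$ arbitrary parts, each part holds one token, and tokens jump only within their parts.

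\textsc{Dominating Set} is W[2]-hard, and has no $f(k)n^{o(k)}$ algorithm under the Exponential Time Hypothesis (ETH)~\cite{CHKX}. The Strong Exponential Time Hypothesis (SETH) implies that, for every $\varepsilon>0$, satisfiability of CNF formulas with $\nu$ variables and $m$ clauses cannot be decided in time $2^{(1-\varepsilon)\nu}m^{O(1)}$.

\section{Positive results}\label{sec:pos}

In this section all steps are jumps. Let $V(G)=[n]$, and suppose that for every vertex $v$ the set $[n]\setminus N[v]$ is a union of at most $\rho$ intervals, where $1\le\rho\le n$. Let $\Lambda(v)$ be the set of first elements of its maximal intervals, so $|\Lambda(v)|\le\rho$. For a vertex set $X$, put $\free(X)=[n]\setminus N[X]$.

\begin{observation}\label{obs:first}
If $X$ and $\free(X)$ are non-empty, then $\min\free(X)\in\Lambda(z)$ for some $z\in X$.
\end{observation}
\begin{proof}
Let $x=\min\free(X)$. If $x=1$, any $z\in X$ works. Otherwise $x-1\in N[z]$ for some $z\in X$, while $x\notin N[z]$.
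\end{proof}

Call an independent set $I$ of size $k$ \emph{pinned} if there is a set $Z$ of at most four vertices such that every $x\in I\setminus Z$ belongs to $\Lambda(z)$ for some $z\in(I\cup Z)\setminus\{x\}$.

\begin{lemma}\label{lem:count}
All pinned sets can be listed in time $2^{O(k\log k)}(\rho n)^{k/2}n^{O(1)}$.
\end{lemma}
\begin{proof}
Try all choices of $Z$ and of $I\cap Z$. The set $I\setminus Z$ consists of $m\le k$ unknown vertices $x_1,\dots,x_m$. Each $x_i$ has a \emph{parent} $z$ with $x_i\in\Lambda(z)$, which is a vertex of $Z$ or another unknown. Try all of the at most $(k+4)^k$ ways to name the parents.

The cycles of the parent function are disjoint and have length at least two, so their number $r$ is at most $k/2$. Try all values for one unknown on each cycle. The remaining unknowns can be processed in an order in which the parent is already known, and each then has at most $\rho$ possible values. This gives at most $n^r\rho^{k-r}\le(\rho n)^{k/2}$ candidates. We keep those that are independent sets of size $k$.
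\end{proof}

The \emph{weight} of a set is the sum of its vertices. Adjacent sets have different weights. If $I$ is adjacent to a lighter set, let $\delta(I)$ be the lexicographically first such set. Applying $\delta$ as long as possible takes at most $kn$ steps and ends at a set $I\dn$ with $I\leftrightsquigarrow I\dn$.

Let $H$ be the graph that has an edge between $I\dn$ and $J\dn$ for every pinned set $I$ and every set $J$ adjacent to $I$. Write $I\approx J$ if $I\dn$ and $J\dn$ are equal or are joined by a path in $H$. This is an equivalence relation.

\begin{lemma}\label{lem:skeleton}
$S\leftrightsquigarrow T$ if and only if $S\approx T$.
\end{lemma}
\begin{proof}
Clearly $S\approx T$ implies $S\leftrightsquigarrow T$. For the converse, we show that any two adjacent sets $I$ and $J$ satisfy $I\approx J$. Let $I$ be the heavier one. We use induction on its weight.

If $I$ is pinned, the claim holds by the definition of $H$, so assume it is not. Put $I'=\delta(I)$. Then $I\approx I'$, and it suffices to show $J\approx I'$. Write $J=I-v+u$ and $I'=I-y+y'$. If $v=y$, then $J$ and $I'$ are equal or adjacent. Both are lighter than $I$, so induction applies.

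Suppose that $v\ne y$, and let $Z=\{u,v,y,y'\}$. Since $I$ is not pinned, there is a vertex $x\in I\setminus Z$ that lies in no $\Lambda(z)$ with $z\in X$, where $X=(I\cup Z)\setminus\{x\}$. The vertex $x$ belongs to each of the independent sets $I$, $J$ and $I'$, so $x\in\free(X)$. By Observation~\ref{obs:first}, the vertex $x'=\min\free(X)$ is smaller than $x$. Consider the sequence
\[
J,\qquad J-x+x',\qquad I-x+x',\qquad I'-x+x',\qquad I'.
\]
These are independent sets of size $k$, because $x'\in\free(X)$. Consecutive sets are adjacent, and all five are lighter than $I$. By induction, $J\approx I'$.
\end{proof}

\begin{theorem}\label{thm:algo}
On every class of linear neighborhood complexity, \TJ{} can be solved in time $2^{O(k\log k)}n^{k/2+O(1)}$. In particular, this holds on classes of bounded clique-width, twin-width or merge-width.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:welzl} provides an order with $\rho=O(\log^2n)$. Each set is adjacent to at most $kn$ others, and $I\dn$ is computable in polynomial time. So we can build $H$ within the time bound of Lemma~\ref{lem:count}, and then decide the instance by Lemma~\ref{lem:skeleton}. Finally, $(\ln n)^k\le k!\,n$, which gives $\rho^{k/2}\le 2^{O(k\log k)}n$.
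\end{proof}

\section{Hardness results}

\subsection{\TJ{} and \TS{} on bounded linear clique-width}\label{sec:main}

\begin{theorem}\label{thm:main}
On graphs of linear clique-width at most $20$, \TJ{} and \TS{} are XL-complete and W[2]-hard parameterized by $k$. Under ETH they have no $f(k)n^{o(k)}$ algorithm. Under SETH they have no $f(k)n^{(1/2-\varepsilon)k+O(1)}$ algorithm, for any $\varepsilon>0$. All of this holds even if a linear clique-width expression is part of the input.
\end{theorem}

We reduce from an intermediate problem. Let $\F_1,\dots,\F_h$ be non-empty lists of subsets of $[D]$, where $D\ge1$. Different entries of a list may be equal as sets. A \emph{cover} is a tuple $(F_1,\dots,F_h)$ of entries $F_i\in\F_i$ whose union is $[D]$. \CR{} asks whether one given cover can be transformed into another by changing one entry at a time, passing through covers only.

\begin{lemma}\label{lem:cover}
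\CR{} is XL-hard parameterized by $h$. Moreover, deciding whether $h$ lists admit a cover reduces to \CR{} with one more element and two more lists, each of two entries.
\end{lemma}
\begin{proof}
Take an instance of the XL-complete variant from~\cite{BGS}, with parts $P_1,\dots,P_h$. The elements are the edges between different parts, together with one dummy element. The list $\F_i$ has one entry for each $w\in P_i$. It consists of the dummy element and of all edges with an endpoint in $P_i\setminus\{w\}$. An edge is uncovered exactly when both its endpoints are chosen. So covers correspond to configurations, and changes of one entry correspond to jumps.

For the second statement, let $U$ be the original universe. Add an element $*$ and two lists, both with entries $U$ and $\{*\}$. The source chooses $(U,\{*\})$ from the new lists and the target chooses $(\{*\},U)$. Both make the same arbitrary choice from the old lists. The pair $(U,U)$ misses $*$, so any transformation passes through $(\{*\},\{*\})$, and at that moment the old lists cover $U$. Conversely, if the old lists admit a cover, we move to it, change the two new entries via $(\{*\},\{*\})$, and move back.
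\end{proof}

\paragraph{Tracks.}
We call the vertices of a tree \emph{nodes} and its edges \emph{links}. The \emph{track} of the tree is the graph whose vertices are these nodes and links. The nodes form a clique, the links form a clique, and a node is adjacent to a link exactly when it is \emph{not} an endpoint of that link. In our construction, links have no neighbors outside their own track.

A track carries two tokens, which must sit on a node and an incident link. The node token can only move to the other end of that link, while the link token can move to any link incident with the node. So the pair behaves like a single \emph{head} that walks on the tree.

\paragraph{Construction of $G$.}
Given an instance of \CR{}, we use the tracks of $h+1$ trees, and one further clique. Each node has a \emph{level}.
\begin{itemize}
\item The \emph{controller} $M$ has a center $c$ of level $D$. For every $j\in[h]$, a path called \emph{leg $j$} leaves $c$ through nodes of levels $D-1,\dots,1,0$. Its last node is the \emph{tip} $m_j$.
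\item For every $i\in[h]$, the \emph{register} $R_i$ has a center $r_i$ of level $0$. For every entry $F\in\F_i$, a path called \emph{leg $F$} leaves $r_i$ through nodes of levels $1,\dots,D$.
\item The \emph{witness} clique has vertices $w_1,\dots,w_h$.
\end{itemize}
We add the following edges.
\begin{enumerate}
\item[(C1)] A controller node of level $t$ is adjacent to a register node of level $d$ if $d-t\equiv2\pmod 3$.
\item[(C2)] The tip $m_j$ is adjacent to the center $r_i$ if $i\neq j$.
\item[(C3)] The vertex $w_i$ is adjacent to the node of level $d\ge1$ on leg $F$ of $R_i$ if $d\notin F$.
\end{enumerate}
The graph $G$ has $O(D\sum_i|\F_i|)$ vertices and is partitioned into $k=2h+3$ cliques. We use $k$ tokens, so the instance is partitioned. Ignoring the link tokens, a step either moves one head to a neighboring node of its tree or moves the witness token, subject to (C1)--(C3).

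We \emph{encode} a cover $(F_1,\dots,F_h)$ as follows. The controller head is on $c$. The head of $R_i$ is at level $D$ of leg $F_i$. The witness token is on some $w_i$ with $D\in F_i$, and each link token is on some link incident with its head. Let $S$ and $T$ encode the source and the target cover.

\begin{lemma}\label{lem:forward}
If the instance of \CR{} is positive, then $S\leftrightsquigarrow T$.
\end{lemma}
\begin{proof}
Two encodings of the same cover are connected by moves of the witness and link tokens. So it suffices to connect the encodings of two covers $\mathbf F=(F_1,\dots,F_h)$ and $\mathbf F'=(F'_1,\dots,F'_h)$ that differ only in coordinate $j$.

For $d\in[D]$, \emph{stage $d$} of $\mathbf F$ consists of the following configurations. The controller head is at level $d-1$ of leg $j$, the head of each $R_i$ is at level $d$ of leg $F_i$, and the witness token is on some $w_i$ with $d\in F_i$. These configurations are connected to each other.

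Let $d<D$ and choose $l$ with $d+1\in F_l$. From stage $d$, move the controller head to level $d$, then the head of $R_l$ to level $d+1$, then the witness token to $w_l$, and finally the other register heads to level $d+1$. Every register head stays at the level of the controller head or one above it, so (C1) is respected. The choice of $l$ ensures (C3). We have reached stage $d+1$. From stage $D$, moving the controller head to $c$ yields an encoding of $\mathbf F$. Hence this encoding is connected to stage $1$ of $\mathbf F$, and the same holds for $\mathbf F'$.

In stage $1$ the controller head is on $m_j$, so the head of $R_j$ may move to $r_j$. Do so, move the witness token to some $w_l$ with $1\in F'_l$, and move the head of $R_j$ to level $1$ of leg $F'_j$. This is stage $1$ of $\mathbf F'$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $S\leftrightsquigarrow T$, then the instance of \CR{} is positive.
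\end{lemma}
\begin{proof}
Fix a sequence from $S$ to $T$. Let $t$ be the current level of the controller head and $d_i$ that of the head of $R_i$. Initially $d_i-t=0$. A step changes this difference by at most one, and (C1) forbids the values $-1$ and $2$. Therefore
\begin{equation}\label{eq:sync}
d_i-t\in\{0,1\}\qquad\text{at all times and for all }i.
\end{equation}
Whenever the controller head is on $c$, all register heads are thus at level $D$, and their legs define a tuple of entries. The first such tuple is the source and the last is the target. We show that two consecutive tuples are equal, or else differ in one coordinate and the later one is a cover.

Consider two consecutive moments at which the controller head is on $c$. If no register head visits its center in between, the tuple does not change. Otherwise the controller head spends this period in a single leg $j$. By~\eqref{eq:sync}, a register head can be on its center only when the controller head is on $m_j$. By (C2), this is possible only for $R_j$. So only coordinate $j$ can change.

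Now consider the last moment of the period at which the head of $R_j$ is on $r_j$. At that moment $t=0$. For the rest of the period, the head of each $R_i$ stays on the leg $F_i$ of the new tuple. Let $d\in[D]$. On its way to $c$, the controller head makes a step from level $d-1$ to level $d$. Applying~\eqref{eq:sync} before and after this step shows that all register heads are then at level $d$. If the witness token is on $w_i$, then (C3) gives $d\in F_i$. Hence the new tuple is a cover.
\end{proof}

It remains to bound the width. We record slightly more than is needed here, for use in the next two subsections.

\begin{lemma}\label{lem:layout}
The vertices of $G$ can be ordered so that every prefix $P$ splits into at most $19$ groups with the following properties. Vertices of the same group have the same neighbors outside $P$. Each group is contained in one of the $k$ cliques, or consists only of nodes, or only of links, of registers whose tracks lie entirely in $P$.
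\end{lemma}
\begin{proof}
Start with $c$ and continue with blocks $1,\dots,h$. Block $i$ lists $w_i$, then $r_i$, then the legs of $R_i$ one after another, and finally leg $i$ of $M$. Each leg is listed from the center outwards, alternating between links and nodes. In particular, block $i$ ends with $m_i$.

Suppose that the last vertex of $P$ lies in block $i$. This vertex, and those of $c,w_i,r_i$ that lie in $P$, form at most four singleton groups. The other vertices of $P$ are grouped as follows.
\begin{itemize}
\item In $M$: the tips, the other nodes by level modulo three, and the links (five groups).
\item The vertices $w_j$ with $j<i$ (one group).
\item In all $R_j$ with $j<i$ together: the centers, the other nodes by level modulo three, and the links (five groups).
\item In $R_i$: the nodes by level modulo three, and the links (four groups).
\end{itemize}
This makes $19$ groups. If a node or link is not one of the four singletons, then all links or nodes incident with it lie in $P$. So it is adjacent to all vertices of its own track outside $P$. The edges of (C1) depend only on levels modulo three. The tips and centers that are not singletons have index less than $i$, while those outside $P$ have index at least $i$, so (C2) treats each of these two groups uniformly. An edge of (C3) can leave $P$ only at $w_i$. Finally, the vertices $w_j$ with $j<i$ are adjacent to all witness vertices outside $P$.
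\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:lcw} and~\ref{lem:layout}, the graph $G$ has linear clique-width at most $20$. The instance, the order and the resulting expression can be computed in logarithmic space. XL-hardness follows from Lemmas~\ref{lem:cover}, \ref{lem:forward} and~\ref{lem:backward}.

By the same lemmas, the existence of a cover for $h$ lists reduces to an instance with $k=2h+7$ tokens. If each list consists of all closed neighborhoods of a graph, a cover exists exactly when the graph has a dominating set of size at most $h$. This gives W[2]-hardness and the ETH bound.

For SETH we split the variables, as in~\cite{PW}. Take a CNF formula with $\nu$ variables and $m$ clauses, and divide the variables into $h$ nearly equal groups. The elements are the clauses. The list $\F_i$ contains, for each assignment of group $i$, the set of clauses it satisfies. A cover exists exactly when the formula is satisfiable, and $G$ has $n=O(hm2^{\nu/h})$ vertices. Suppose that there is an algorithm with running time $f(k)n^{(1/2-\varepsilon)k+C}$, where $0<\varepsilon<1/2$ and $C\ge0$. Fix $h\ge(C+4)/\varepsilon$. The exponent is then at most $(1-2\varepsilon)h+C+4\le(1-\varepsilon)h$. So satisfiability is decided in time $2^{(1-\varepsilon)\nu}m^{O(1)}$, contradicting SETH.
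\end{proof}

\subsection{\TS{} on bipartite graphs of bounded linear clique-width}\label{sec:bip}

\begin{theorem}\label{thm:bip}
On bipartite graphs of linear clique-width at most $86$, \TS{} is XL-complete and W[2]-hard parameterized by $k$, and has no $f(k)n^{o(k)}$ algorithm under ETH.
\end{theorem}

We show that every partitioned instance with $k$ tokens can be simulated by a bipartite instance with $4k$ tokens. As in~\cite{girth}, each vertex gets two copies on each side. What is new is a set of hubs that lets each lock be opened and closed any number of times.

\paragraph{Construction of $G'$.}
Let $(G,S,T,k)$ be partitioned into cliques $V_1,\dots,V_k$. For each $j\in[k]$, create four copies $A_j^1,A_j^2,B_j^1,B_j^2$ of the set $V_j$. We call them the \emph{cells} of \emph{class} $j$. Put $A_j=A_j^1\cup A_j^2$ and $A=\bigcup_jA_j$, and define $B_j$ and $B$ likewise. The letter $X$ stands for $A$ or $B$, and $\oX$ for the other one. The \emph{value} of a vertex of $A\cup B$, or of a token on it, is the vertex of $G$ that it copies.

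Each cell also has one extra vertex, its \emph{hub}. A \emph{hub of $X_j$} is the hub of $X_j^1$ or of $X_j^2$. The edges of $G'$ are as follows.
\begin{itemize}
\item A vertex of $A$ is adjacent to a vertex of $B$ if their values are adjacent in $G$.
\item Each hub is adjacent to all vertices of its cell.
\item Each hub of $A_i$ is adjacent to each hub of $B_j$ whenever $i\ne j$.
\end{itemize}
The graph is bipartite, with $A$ and the hubs of the sets $B_j$ on one side. For an independent set $I$ of size $k$ in $G$, let $\widehat I$ consist of all four copies of each vertex of $I$. The new instance is $(G',\widehat S,\widehat T,4k)$.

\begin{lemma}\label{lem:bipforward}
If $S\leftrightsquigarrow T$ in $G$, then $\widehat S\leftrightsquigarrow\widehat T$ in $G'$.
\end{lemma}
\begin{proof}
To simulate a move from $u$ to $v$ inside $V_j$, slide the four tokens of class $j$ to their hubs, and then slide them to the four copies of $v$. Hubs of the same class are non-adjacent, and no other hub is occupied.
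\end{proof}

The converse needs care, because tokens can also slide between $A$ and $B$. The next observation collects the locking properties used in~\cite{girth}. They hold because each $V_j$ is a clique.

\begin{observation}\label{obs:lock}
Every independent set of $G'$ satisfies the following.
\begin{enumerate}
\item[(L1)] If both $X_j$ and $\oX_j$ contain tokens, then all these tokens have the same value.
\item[(L2)] If two tokens in $X$ have the same value, then neither can slide to $\oX$.
\item[(L3)] Two tokens in $X$ with adjacent values, one of them in $X_j$, together dominate $\oX_j$.
\end{enumerate}
\end{observation}

\paragraph{Good configurations.}
Suppose that the $4k$ tokens are matched with the $4k$ cells, so that each cell has an \emph{owner}. The two owners of the cells of $X_j$ are called the owners of $X_j$, and are \emph{twins} of each other. A token is \emph{at home} if it lies in its own cell, \emph{parked} if it lies on the hub of that cell, and a \emph{stray} otherwise. A configuration is \emph{good} if some such matching satisfies the following conditions.
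\begin{enumerate}
\item[(G1)] The twin of every stray is parked.
\item[(G2)] A stray that owns a cell of $X_j$ lies in a cell of some $\oX_l$, and the owner of that cell is at home.
\item[(G3)] If $l\ne j$ in (G2), then both owners of $\oX_j$ are at home. They have the same value, and it is adjacent to the value of the stray.
\item[(G4)] There are an index $i$ and an independent set $I=\{u_1,\dots,u_k\}$ of $G$, with $u_j\in V_j$ and $S\leftrightsquigarrow I$, such that the following holds. A token at home in a class $j\neq i$ has value $u_j$. A token at home in class $i$ has a value with no neighbor in $I\setminus\{u_i\}$.
\end{enumerate}
In the notation of (G2), the \emph{partner} of the stray is the owner of the cell that contains it if $l=j$, and the owner of $\oX_j^1$ otherwise. In both cases the partner is at home in $\oX_j$, and its value is adjacent to the value of the stray.

\begin{observation}\label{obs:good}
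Every good configuration satisfies the following.
\begin{enumerate}
\item[(F1)] A stray that owns a cell of $X_j$ dominates $X_j$ together with its partner.
\item[(F2)] If an owner of $X_j$ is not at home, then a hub of $X_j$ is occupied. If a hub of $X_j$ is occupied, then both owners of $\oX_l$ are at home for every $l\ne j$.
\item[(F3)] If a hub of $A_l$ and a hub of $B_l$ are occupied, then (G4) can be satisfied with $i=l$. It then remains true after any slide of a token that owns a cell of class $l$.
\end{enumerate}
\end{observation}
\begin{proof}
Property (F1) follows from (L3). Property (F2) follows from (G1) and the edges between hubs.

For (F3), all owners in the other classes are at home by (F2), and each of these classes has a single value by (L1). If $i\neq l$, replace $u_i$ by the value of class $i$. By (G4), this changes $I$ by at most one valid step in $G$, and we may now take $i=l$. For every $j\ne l$, both $A$ and $B$ carry a token of value $u_j$. So any token that later enters a cell of class $l$, while these tokens stay in place, has a value with no neighbor in $I\setminus\{u_l\}$.
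\end{proof}

\begin{lemma}\label{lem:good}
A slide from a good configuration leads to a good configuration.
\end{lemma}
\begin{proof}
Let $t$ be the token that slides. No other token is adjacent to its destination.

\medskip\noindent\textbf{Case 1: $t$ leaves a hub.}
By (G2), the token $t$ is parked, say on a hub of $X_j$. The adjacent hubs belong to sets $\oX_l$ with $l\ne j$. By (F2) their owners are at home, and dominate them. So $t$ enters its own cell. By (F1) its twin is not a stray, and hence (G1)--(G3) persist.

If an owner of $\oX_j$ is at home, then $t$ takes its value by (L1), and (G4) persists. Otherwise a hub of $\oX_j$ is occupied by (F2), and (F3) applies.

\medskip\noindent\textbf{Case 2: $t$ slides from a cell of $X_j$ to its hub.}
Then $t$ was the only token in that cell. By (G2), it was at home, and it is now parked. Only (G3) could fail, and only for a stray $s$ that owns a cell of $\oX_j$ and lies in $X_l$ with $l\neq j$. Suppose that such a stray exists. It shares a cell with a token at home, and by (L3) the two dominate $\oX_l$. So the owners of $\oX_l$ are not at home, and a hub of $\oX_l$ is occupied by (F2). This hub is adjacent to the destination of $t$, a contradiction.

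\medskip
In the remaining cases, $t$ slides from $X$ to a vertex $q$ in a cell $Q$ of some $\oX_l$. Let $r$ be the owner of $Q$. It is not parked, since the hub of $Q$ is adjacent to $q$.

\medskip\noindent\textbf{Case 3: $r$ is a stray.}
By (F1), the token $t$ is either $r$ or its partner. If $t=r$, then $r$ returns home and takes the value of its partner by (L1). All conditions persist.

Suppose that $t$ is the partner of $r$. By (G3) and (L2), the stray $r$ cannot lie in another class, so it lies in the cell of $X_l$ owned by $t$. After the slide we have $r$ in $X_l$ and $t$ in $\oX_l$. By (L1), all tokens in $X_l\cup\oX_l$ now have the same value, so $r$ is alone in its cell. We exchange the cells owned by $r$ and $t$, which puts both at home.

Let $t'$ be the former twin of $t$. It is not a stray, because $t$ was not parked. The former twin of $r$ is parked. So no owner in class $l$ is a stray, and no stray lies in either of the two exchanged cells. Thus (G1)--(G3) hold. If $t'$ is at home, then $r$ and $t$ have its value, and (G4) persists. Otherwise $t'$ is parked. Then hubs of both $X_l$ and $\oX_l$ were occupied before the slide, and (F3) applies.

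\medskip\noindent\textbf{Case 4: $r$ is at home.}
By (L1), every token in $X_l$ has the value of $r$. This value differs from that of $q$, so every such token is adjacent to $q$. Therefore
\begin{equation}\label{eq:alone}
X_l\text{ contains no token other than possibly }t.
\end{equation}
Suppose that $t$ is a stray, and that it owns a cell of $\oX_j$. By (F1), the set $\oX_j$ contains no token, so $j\ne l$. By (G1), a hub of $\oX_j$ is occupied. Then both owners of $X_l$ are at home by (F2), contradicting~\eqref{eq:alone}.

So $t$ is at home, say in $X_j$. If $j=l$, then $r$ lies in $\oX_j$. If $j\neq l$, then \eqref{eq:alone} and (F2) show that a hub of $X_l$ is occupied, and hence that both owners of $\oX_j$ are at home. In either case, (L1) shows that all tokens in $X_j\cup\oX_j$ have the value of $t$. By (L2), the token $t$ is then the only one in $X_j$. Its twin is thus not at home, and it is not a stray because $t$ is not parked. So the twin is parked.

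After the slide, $t$ is a stray that satisfies (G1)--(G3). No other stray is affected: none lies in the cell of $t$, and none relied on $t$ in (G3), since the twin of $t$ is not at home. Condition (G4) persists because no token arrives at home.
\end{proof}

\begin{lemma}\label{lem:bipbackward}
If $\widehat S\leftrightsquigarrow\widehat T$ in $G'$, then $S\leftrightsquigarrow T$ in $G$.
\end{lemma}
\begin{proof}
The configuration $\widehat S$ is good, with $I=S$. By Lemma~\ref{lem:good}, so is $\widehat T$. It occupies no hub, so all its tokens are at home by (F2). By (G4), the set $T$ agrees with $I$ outside $V_i$. Hence $T$ is equal or adjacent to $I$, and $S\leftrightsquigarrow T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Apply the construction to the instances of Section~\ref{sec:main}. It takes logarithmic space, multiplies the number of tokens by four, and is correct by Lemmas~\ref{lem:bipforward} and~\ref{lem:bipbackward}.

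To bound the width, take the order of Lemma~\ref{lem:layout} and replace each vertex $v$ by a \emph{batch}: its four copies, followed by the four hubs of its class if $v$ is the last vertex of its clique. A prefix of the new order consists of the batches of a prefix $P$ of $V(G)$ and at most seven further vertices.

Consider the neighborhoods outside the batches of $P$. Copies of vertices from the same group have the same neighborhood if they agree in side and superscript. Indeed, they either share their hub or have their hubs inside these batches. The hubs inside these batches have at most two different neighborhoods, one for $A$ and one for $B$. So there are at most $4\cdot19+2+7=85$ neighborhoods in total, and Lemma~\ref{lem:lcw} applies.
\end{proof}

\subsection{\DJ{} on split graphs of bounded linear clique-width}\label{sec:dom}

\begin{theorem}\label{thm:dom}
All the conclusions of Theorem~\ref{thm:main} hold for \DJ{} on split graphs of linear clique-width at most $83$.
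\end{theorem}

\paragraph{Construction of $G''$.}
Let $G$ be the graph of Section~\ref{sec:main}, and let $K(v)$ be the clique of the partition that contains $v$. We assign some cliques to each node. A controller node is assigned the links of the controller. A register node is assigned three cliques: the links of its register, the nodes of the controller, and the witness clique. Every edge of $G$ between different cliques joins some node to a clique assigned to it.

The graph $G''$ has a clique on $V(G)$ and an independent set formed by the following vertices.
\begin{itemize}
\item For each clique $K$ of the partition, two \emph{guards}, each with neighborhood $K$.
\item For each node $v$ and each clique $Q$ assigned to it, a vertex $z_{v,Q}$ with neighborhood $(K(v)\setminus\{v\})\cup(Q\setminus N_G(v))$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
The guards force a dominating set of size $k$ to consist of one vertex from each clique of the partition. Such a set fails to dominate $z_{v,Q}$ exactly when it contains $v$ and a vertex of $Q\cap N_G(v)$. So the dominating sets of size $k$ in $G''$ are exactly the independent sets of size $k$ in $G$, and the two instances have the same jumps. Moreover, $|V(G'')|=O(|V(G)|)$. All lower bounds therefore transfer.

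For the width, replace each vertex $v$ in the order of Lemma~\ref{lem:layout} by a batch: $v$, its at most three vertices $z_{v,Q}$, and the two guards of $K(v)$ if $v$ is the last vertex of that clique. A prefix consists of the batches of a prefix $P$ of $V(G)$ and at most five further vertices.

Let $v$ and $v'$ belong to the same group. They have the same $G$-neighbors outside $P$. They also lie in the same clique, or else in register tracks contained in $P$, and such tracks have no neighbors in $G''$ among the later guards and vertices $z_{u,Q}$. Hence $v$ and $v'$ have the same neighbors outside the batches of $P$. The same is true of $z_{v,Q}$ and $z_{v',Q'}$ when $Q$ and $Q'$ are of the same kind (own links, controller nodes, or witness clique). The guards inside these batches have no later neighbors. So there are at most $19+3\cdot19+1+5=82$ neighborhoods, and Lemma~\ref{lem:lcw} applies.
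\end{proof}

\end{document}
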